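\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\def\P{{\mathbb P}} \def\E{{\mathbb E}} \def\R{{\mathbb R}}
\def\H{{\mathbb H}} \def\C{{\mathbb C}} \def\K{{\mathbb K}}
\def\cP{{\mathcal P}} \def\cH{{\mathcal H}} \def\cV{{\mathcal V}}
\def\cW{{\mathcal W}} \def\X{{\mathcal X}}
\def\d{\mathrm d} \def\drift{\mathsf d} \def\w{\mathsf w}
\def\eps{\varepsilon} \def\one{\mathbf 1}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{innerass}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}
\newtheorem{innerthm}{Theorem}
\newenvironment{thm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Scaling limits of Crump--Mode--Jagers forests]{Height and contour processes of Crump--Mode--Jagers forests: general limits and functional convergence}
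\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Crump--Mode--Jagers (CMJ) forest records who descends from whom and when each birth occurs. Schertzer and Simatos proved that its rescaled spine process is tight, and identified the limit when chronology and genealogy are asymptotically independent. We remove the independence hypothesis. Every accumulation point is a L\'evy snake with additional jumps at the branch points, and we give a necessary and sufficient condition for convergence. We show that the independence conditions of Schertzer and Simatos are necessary for their conclusions. We also give a necessary and sufficient condition for the height and contour processes to be tight in the $J_1$ or $M_1$ topology. This yields the optimal tail condition for uniform convergence when edges are short, and functional limit theorems when births follow a stopped renewal process.
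\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results in the non-triangular case}

\subsection{Crump--Mode--Jagers forests}
The life of an individual in a CMJ population is described by a \emph{stick} $\omega=(V,\cP)$. Here $V>0$ is the life-length, and $\cP$ is a finite point measure on $(0,V]$ listing the ages at which children are born. We write $\xi=|\cP|$ for its mass and $A_0(\cP)\le\dots\le A_{\xi-1}(\cP)$ for its atoms, with $A_z=0$ for $z<0$. The age at the last birth is $M=A_{\xi-1}(\cP)$.

A CMJ forest is built from i.i.d.\ sticks $(\omega_k,k\ge0)$. Each stick is grafted on the highest atom that is still free, and starts a new tree if there is none. Individuals are thus numbered in depth-first order, younger siblings first.

In this introduction the law of the sticks does not depend on the scaling parameter $p$. Theorems~A--C have triangular versions, Theorems~A$'$--C$'$, which are stated and proved in Sections~\ref{sec:general}--\ref{sec:functional}.

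\subsection{Height, spine and contour}
Let $S(n)=\sum_{k<n}(\xi_k-1)$ be the Lukasiewicz path, and for $k<n$ let
\[ Z(k,n)=\min_{k<j\le n}S(j)-S(k). \]
Then $k$ is an ancestor of $n$, written $k\prec n$, exactly when $Z(k,n)\ge0$. In that case the child of $k$ that leads to $n$ was born when $k$ had age $A_{Z(k,n)}(\cP_k)$, see~\cite{SS1}. With $\epsilon_x$ the Dirac mass at $x$, the genealogical height, the spine and the chronological height (the date of birth) of $n$ are
\[ \cH(n)=\#\{k:k\prec n\},\qquad \Pi(n)=\sum_{k\prec n}A_{Z(k,n)}(\cP_k)\,\epsilon_{\cH(k)},\qquad \H(n)=|\Pi(n)|. \]
As in~\cite{SS2}, the contour climbs each stick at unit speed and descends instantaneously. Let $\cV(n)=\sum_{k<n}V_k$ and $\cV^{-1}(t)=\max\{n:\cV(n)\le t\}$. The contour is $\C=\C^\star+\X$, where
\[ \C^\star(t)=\H(\cV^{-1}(t))\quad\text{and}\quad \X(t)=t-\cV(\cV^{-1}(t)). \]

\subsection{Assumptions and scaling}
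Let $R$ have law $\E[\cP(\cdot)]$. It is the age of the parent at the birth of a typical individual.

\begin{assumption}{G}
$\E\xi=1$, and $\xi$ is non-constant and in the domain of attraction of a stable law with index $\gamma\in(1,2]$.
\end{assumption}
\begin{assumption}{C1}
$\E(1-e^{-\lambda R})$ varies regularly at $0$ with index $\beta\in(0,1]$.
\end{assumption}
\begin{assumption}{C2}
$\E(1-e^{-\lambda V})$ varies regularly at $0$ with index $\alpha\in(0,1]$.
\end{assumption}

The setting of~\cite{SS2} has $\alpha,\beta<1$. The index $1$ covers finite means. Choose $a_p$ such that $S_p(t)=S([pt])/a_p$ converges to the spectrally positive L\'evy process $S_\infty$ with Laplace exponent $\psi(\lambda)=\lambda^\gamma$. Put $g_p=a_p/p$ and choose $c_p,v_p$ with
\[ g_p^{-1}\E(1-e^{-\lambda c_pR})\to\lambda^\beta,\qquad p\,\E(1-e^{-\lambda v_pV})\to\lambda^\alpha. \]
The rescaled processes are
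\begin{gather*}
\cH_p(t)=g_p\cH([pt]),\qquad \H_p(t)=c_p\H([pt]),\qquad \cV_p(t)=v_p\cV([pt]),\\
\C^\star_p(t)=c_p\C^\star(t/v_p),\qquad \X_p(t)=v_p\X(t/v_p),\qquad \C_p(t)=c_p\C(t/v_p),
\end{gather*}
and $\Pi_p(t)[0,x]=c_p\Pi([pt])[0,x/g_p]$. The process $\cH_p$ converges to the height process $\cH_\infty$ of $S_\infty$~\cite{DLG}. The \emph{$\psi/\phi$-snake} is the L\'evy snake with life-time process $\cH_\infty$ whose spatial motion is the subordinator with Laplace exponent $\phi$.

\subsection{Known limits}
Schertzer and Simatos identified three universality classes.
\begin{itemize}
\item When $R$ and $V$ have finite means, the limit of the chronological height is a multiple of $\cH_\infty$~\cite{SS1}.
\item Under two asymptotic independence conditions, recalled below, $\Pi_p$ converges to the $\lambda^\gamma/\lambda^\beta$-snake and $\cV_p$ to an independent subordinator~\cite{SS2}. This is the Bellman--Harris class.
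\item In the binary, homogeneous class, modelled on the trees studied by Lambert~\cite{Lam}, the height and contour asymptotically follow the Lukasiewicz path~\cite{SS3}.
\end{itemize}
Under G, C1 and C2 alone they prove that $(\Pi_p,\cV_p)$ is tight, and leave the limits open~\cite[Section~1.7]{SS2}. In all three classes, the height and contour are shown to converge in the sense of finite-dimensional distributions. Functional convergence can fail in the first class~\cite{SS1}, and it is the subject of a conjecture in~\cite{SS3}.

\subsection{Main result: the general limit}\label{sub:main}
To a stick we attach the \emph{mark}
\[ (w,\mu)=\Big(v_pV,\ \frac1{a_p}\sum_{z=0}^{\xi-1}\epsilon_{c_pA_z(\cP)}\Big),\qquad\text{and we set}\qquad \Lambda_p=p\,\P\big((w,\mu)\in\cdot\,\big). \]
Marks lie in the product $\K$ of $\R_+$ with the space of finite measures on $\R_+$, the latter carrying the weak topology. For a measure $\Lambda$ on $\K\setminus\{0\}$, we write $\Lambda_p\to\Lambda$ if $\int F\d\Lambda_p\to\int F\d\Lambda$ for every bounded continuous $F$ that vanishes when $w+|\mu|$ is small.

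Given $\Lambda$ and the Laplace exponent $\phi_0$ of a subordinator, the limit is built as follows. Let $\Xi=\sum_s\epsilon_{(s,w_s,\mu_s)}$ be a Poisson measure with intensity $\d s\otimes\Lambda$. Construct $S_\infty$ and the limit $\cV_\infty$ of $\cV_p$ by the L\'evy--It\^o formula, with jumps $|\mu_s|$ and $w_s$ at time $s$. The Brownian part of $S_\infty$, if any, is independent of $\Xi$. Given these objects, let $\Pi^0$ be a snake with life-time process $\cH_\infty$ and spatial exponent $\phi_0$. Put
\[ f_s(z)=\inf\{r\ge0:\mu_s[0,r]>z\},\qquad Z_\infty(s,t)=\inf_{[s,t]}S_\infty-S_\infty(s-), \]
so that $f_s(z)=0$ for $z<0$. Identifying non-decreasing paths with measures, define
\begin{equation}\label{eq:limit}
\Pi_\infty(t)=\Pi^0(t)+\sum_{s<t}f_s\big(Z_\infty(s,t)\big)\,\epsilon_{\cH_\infty(s)}.
\end{equation}
In words, each branch point of infinite degree is opened into a segment, along which its subtrees are spread according to $\mu_s$. We shall see that $\Pi_\infty$ has a continuous path-valued version. With this version, set
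\[ \H_\infty(t)=|\Pi_\infty(t)|,\qquad \C^\star_\infty=\H_\infty\circ\cV_\infty^{-1},\qquad \X_\infty(t)=t-\cV_\infty(\cV_\infty^{-1}(t)-). \]

\begin{thm}{A}
Assume \textup{G}, \textup{C1} and \textup{C2}.
\begin{enumerate}
\item The sequence $(\Lambda_p)$ is relatively compact. For each accumulation point $\Lambda$,
\[ \phi_0(\lambda)=\lambda^\beta-\int\Lambda(\d w,\d\mu)\int(1-e^{-\lambda r})\,\mu(\d r) \]
is the Laplace exponent of a subordinator, possibly zero.
\item Along any subsequence, $(S_p,\cV_p,\Pi_p)$ converges in distribution if and only if $\Lambda_p$ converges. The limit is then the triple $(S_\infty,\cV_\infty,\Pi_\infty)$ built from $(\Lambda,\phi_0)$. Jointly with it, the finite-dimensional distributions of $(\H_p,\C_p^\star,\X_p)$ converge to those of $(\H_\infty,\C^\star_\infty,\X_\infty)$.
\end{enumerate}
\end{thm}

In the triangular setting, every pair $(\Lambda,\phi_0)$ that satisfies the obvious constraints occurs as a limit (Proposition~\ref{prop:realize}).

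\subsection{The Bellman--Harris universality class}
Let $T$ be the difference between the labels of a typical individual and of its parent; the joint law of $(T,R)$ is defined in Section~\ref{sub:blocks}. The independence conditions of~\cite{SS2} are that, for all $\eps,\delta>0$,
\begin{gather}
\P(c_pR\ge\eps\mid T\ge\delta p)\to0,\tag{IC1}\label{IC1}\\
p\,\P(\xi\ge\eps a_p,\ v_pV\ge\delta)\to0.\tag{IC2}\label{IC2}
\end{gather}
In~\cite{SS2} the second one is written as a conditional probability given $v_pV\ge\delta$. The two forms are equivalent when $\alpha<1$.

\begin{thm}{B}
Assume \textup{G}, \textup{C1} and \textup{C2}. Then $\Pi_p$ converges to the $\lambda^\gamma/\lambda^\beta$-snake if and only if~\eqref{IC1} holds. This condition is already necessary for the one-dimensional distributions of $\H_p$ to converge to those of the terminal value of this snake. Moreover, $\cV_\infty$ and $\Pi_\infty$ are independent at every accumulation point if and only if~\eqref{IC2} holds. Both conditions hold when $\gamma=2$, even if $\xi$ has infinite variance.
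\end{thm}

\subsection{Functional convergence}
Let $X_p$ be either $\H_p$ (the \emph{height case}) or $\C_p$ (the \emph{contour case}). The \emph{profile} of a stick is the function $\Gamma$ on $\R$ given by
\[ \Gamma(y)=c_pA_{\xi-1-[a_py]}(\cP)\quad(y\ge0),\qquad
\Gamma(y)=\begin{cases}0&\text{height case}\\ c_p(V+y/v_p)^+&\text{contour case}\end{cases}\quad(y<0). \]
Fix one of the Skorohod topologies $J_1$ and $M_1$. For $J_1$ let $m(x_1,x_2,x_3)=|x_2-x_1|\wedge|x_2-x_3|$. For $M_1$ let $m(x_1,x_2,x_3)$ be the distance from $x_2$ to the segment joining $x_1$ and $x_3$. The associated modulus is
\[ \w(f,\delta)=\sup\big\{m(f(y_1),f(y_2),f(y_3)):y_1<y_2<y_3\le y_1+\delta\big\}. \]
Tightness of the whole process can be read on a single stick.

\begin{thm}{C}
Assume \textup{G}, \textup{C1} and, in the contour case, \textup{C2}. Then $(X_p)$ is tight in the chosen topology if and only if
\begin{equation}\tag{P}\label{P}
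\lim_{\delta\to0}\limsup_{p\to\infty}\ p\,\P\big(\w(\Gamma,\delta)>\eta\big)=0\quad\text{for every }\eta>0.
\end{equation}
\end{thm}

If \eqref{P} holds and $\Lambda_p$ converges, Theorem~A identifies the functional limit through its finite-dimensional distributions, outside a countable set of times. It is $\H_\infty$ in the height case. In the contour case it is $\C^\star_\infty$ if $\alpha=1$, and $\C^\star_\infty+\varrho\X_\infty$ if $c_p/v_p\to\varrho<\infty$.

\subsection{Explicit examples}
Condition~\eqref{P} often takes a simple form.

\begin{thm}{D}
Under the assumptions of Theorem~\textup{C}:
\begin{enumerate}
\item If $\beta=1$, then $\H_p\Rightarrow\cH_\infty$ locally uniformly if and only if $p\,\P(c_pM>1)\to0$. If also $\alpha=1$, then $\C_p\Rightarrow\cH_\infty$ locally uniformly if and only if $p\,\P(c_pV>1)\to0$.
\item If $\alpha<1$, then $(\C_p)$ is $M_1$-tight if and only if $c_p=O(v_p)$.
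\item If $\beta<1$ and $(X_p)$ is $M_1$-tight, then $\phi_0=0$ at every accumulation point. In particular \eqref{IC1} fails.
\end{enumerate}
\end{thm}

When $\E\xi^2$ and $\E R$ are finite, the two conditions in~(1) read $\P(M>x)=o(x^{-2})$ and $\P(V>x)=o(x^{-2})$.

Our last result treats the dependent model singled out in~\cite[Section~1.7]{SS2}. Let $(\sigma_n)$ be a renewal sequence with positive steps, independent of $V$, and let $\cP=\sum_{n\ge1}\one(\sigma_n\le V)\epsilon_{\sigma_n}$. Suppose either that $\P(\sigma_1>x)$ varies regularly with index $-\theta\in(-1,0)$, or that $\E\sigma_1<\infty$, in which case we put $\theta=1$.

\begin{thm}{E}
In this model, assume that $\E\xi=1$ and that $\P(V>x)$ varies regularly with index $-\theta\gamma$, where $\gamma\in(1,2)$. Then \textup{G}, \textup{C1} and \textup{C2} hold with indices $\gamma$, $\beta=\theta(\gamma-1)$ and $\alpha=1\wedge\theta\gamma$. The sequence $\Lambda_p$ converges, $\phi_0=0$, and $\H_p$ converges in $J_1$. The contour $\C_p$
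\begin{itemize}
\item converges in $J_1$ if $\theta\gamma<1$;
\item converges in $M_1$ but not in $J_1$ if $\theta=1$;
\item is not $M_1$-tight if $\theta<1\le\theta\gamma$.
\end{itemize}
\end{thm}

Here each $f_s$ is the path of a $\theta$-stable subordinator, stopped just before it crosses a random level. For $\theta=1$, the limit of $\H_p$ is a multiple of $S_\infty$ reflected at its infimum. This is a functional convergence of the kind conjectured in~\cite{SS3}.

\subsection{Comments and related work}
Sums over branch points like the one in~\eqref{eq:limit} go back to Le Gall and Miermont~\cite{LGM} and to the looptrees of Curien and Kortchemski~\cite{CK}. The closest work outside the CMJ literature is that of S\'enizergues, Stef\'ansson and Stufler~\cite{SSS} on decorated stable trees. They prove Gromov--Hausdorff--Prokhorov convergence when the decoration of a vertex of degree $k$, divided by a power of $k$, converges and small decorations are negligible. With segments as decorations, their limits correspond to a self-similar $\Lambda$ and $\phi_0=0$. Theorem~A assumes nothing about the law of the ages given the degree.

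For i.i.d.\ displacements, sharp tail conditions like those of Theorem~D(1) are due to Janson and Marckert~\cite{JM} and Marzouk~\cite{Mar}. Dependent displacements that are centered, with Gaussian limits, are treated in~\cite{ADGM,DR}. For limit theorems on the population process itself, see Sagitov~\cite{Sag}.

Several tools below are borrowed. Lemma~\ref{lem:block} is a pathwise form of a duality formula of~\cite{SS1}. The modulus bound and the exchangeability argument in Step~6 of Section~\ref{sec:general} come from~\cite{SS2}, and Section~\ref{sec:ind} is inspired by the perturbation argument of that paper. The stopping times in Proposition~\ref{prop:LLN} adapt the proof of~\cite[Theorem~2.3.1]{DLG}. We only consider forests, and do not treat trees conditioned on their size.

\section{Notation and set-up}

\subsection{Triangular setting}
From now on the law of the sticks may depend on $p$, which we omit from the notation. We fix $a_p\to\infty$ with $g_p=a_p/p\to0$, and $c_p,v_p>0$.

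\begin{assumption}{G$'$}
$\E\xi\le1$ and $S_p\Rightarrow S_\infty$, a spectrally positive L\'evy process of infinite variation with $\E e^{-\lambda S_\infty(t)}=e^{t\psi(\lambda)}$, $\psi'(0+)\ge0$ and $\int^\infty\d u/\psi(u)<\infty$. For each $\delta>0$, the probability that $[a_p]$ individuals have no descendant at generation $[\delta/g_p]$ has a positive lower limit.
\end{assumption}

\begin{assumption}{C1$'$}
With $\nu_p=g_p^{-1}\E[\cP(\cdot/c_p)]=\int\mu\,\d\Lambda_p$, we have for all $\lambda\ge0$
\[ \phi_p(\lambda):=\int(1-e^{-\lambda r})\nu_p(\d r)\ \longrightarrow\ \phi(\lambda)=\drift\lambda+\int_{(0,\infty)}(1-e^{-\lambda r})\nu(\d r)<\infty. \]
\end{assumption}

\begin{assumption}{C2$'$}
$\cV_p\Rightarrow\cV_\infty$, a subordinator.
\end{assumption}

These are the standing assumptions of~\cite{SS2}, except that degenerate limits are allowed. In particular C2$'$ holds with $\cV_\infty=0$ if $v_p$ is small enough, so it is no restriction for statements about $\Pi_p$ and $\H_p$. Assumptions G, C1 and C2 imply their primed versions, see~\cite[Theorem~2.3.2]{DLG} for G$'$. Let $\pi$ be the L\'evy measure of $S_\infty$. We use three groups of known facts.

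\smallskip
(F1) We have $(S_p,\cH_p)\Rightarrow(S_\infty,\cH_\infty)$ \cite[Corollary~2.5.1]{DLG}. The process $\cH_\infty$ is continuous, adapted to $S_\infty$, and a.s.\ positive at each fixed $t>0$. The running infimum of $S_\infty$ is a measurable function of $\cH_\infty$ \cite[Lemma~1.3.2]{DLG}.

\smallskip
(F2) Let $\tau(j)=\min\{n:S(n)=-j\}$. Then $\tau([xa_p])/p\Rightarrow\tau_\infty(x)$, the hitting time of $-x$ by $S_\infty$. The subordinator $\tau_\infty$ has exponent $\psi^{-1}$ \cite[Theorem~VII.1]{Ber}. Its L\'evy measure is infinite, so $\tau_\infty(x)$ has no atom for $x>0$ \cite[Theorem~27.4]{Sato}. Hence the law of $\inf_{[0,t]}S_\infty$ has no atom for $t>0$.

\smallskip
(F3) By the convergence criteria for triangular arrays, $\nu_p\to\nu$ and $\Lambda_p(|\mu|\in\cdot)\to\pi$ weakly on $(\eps,\infty)$ whenever $\eps$ is not an atom of the limit, and likewise for $\Lambda_p(w\in\cdot)$. Moreover
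\begin{gather}
\lim_{\eps\to0}\limsup_p\Big|\int_{(0,\eps]}r\,\nu_p(\d r)-\drift\Big|=0,\label{eq:drift}\\
\limsup_p\int_{|\mu|>K}|\mu|\,\d\Lambda_p\le\psi'(0+)+\int_{[K,\infty)}x\,\pi(\d x),\qquad K>0.\label{eq:UI}
\end{gather}
For \eqref{eq:UI}, note that $g_p^{-1}\E[\xi-1;\xi\le Ka_p]$ converges to minus the right-hand side when $\pi\{K\}=0$, and that $\E\xi\le1$.

\subsection{Notation}
We write $U_{p,\eps}\Rightarrow_{p,\eps}0$ if $\lim_{\eps\to0}\limsup_p\P(|U_{p,\eps}|>\eta)=0$ for all $\eta>0$. The mark of $\omega_k$ is $(w_k,\mu_k)$, and
\[ r(k,n)=c_pA_{Z(k,n)}(\cP_k),\qquad k<n. \]
Thus $c_p\H(n)=\sum_{k<n}r(k,n)$, and $r(k,n)$ is non-increasing in $n$. It is the quantile function of $\mu_k$ evaluated at $Z(k,n)/a_p$.

As in~\cite{SS2}, $\Pi_p(t)$ is viewed as the path $x\mapsto\Pi_p(t)[0,x]$ killed at time $\cH_p(t)$. The space $\cW$ of killed c\`adl\`ag paths carries the distance
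\[ d(f,f')=|h-h'|+\int_0^{h\wedge h'}\big(d_u(f,f')\wedge1\big)\,\d u, \]
where $h,h'$ are the life-times and $d_u$ is the $J_1$ distance on $[0,u]$. The process $\Pi_p$ is a c\`adl\`ag $\cW$-valued process.

Recall the law of the snake $\Pi^0$ given $\cH_\infty$. For $s<t$, the path $\Pi^0(t)$ follows $\Pi^0(s)$ up to level $\min_{[s,t]}\cH_\infty$. It then continues as a subordinator independent of the past, up to level $\cH_\infty(t)$.

\subsection{Ladder blocks}\label{sub:blocks}
Let $(\omega'_j,j\ge1)$ be i.i.d.\ sticks, $S'(j)=\sum_{i\le j}(\xi'_i-1)$ and $T=\inf\{j\ge1:S'(j)\ge0\}$. We call $(\omega'_j)_{j\le T}$ a \emph{block}. Its \emph{age} is $R=A_{S'(T)}(\cP'_T)$, with $R=0$ if $T=\infty$.

By the strong Markov property, an i.i.d.\ sequence of sticks is the concatenation of i.i.d.\ blocks, with lengths $T_i$ and ages $R_i$. The blocks that follow an infinite one are not used. Apply this to $\omega_{n-1},\omega_{n-2},\dots$, completed by independent sticks. The $i$th most recent ancestor of $n$ is then the last stick of the $i$th block, and it contributes $R_i$ to $\H(n)$. Also $\cH(n)=\max\{i:T_1+\dots+T_i\le n\}$. We call these \emph{the blocks seen from $n$}.

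\begin{lemma}\label{lem:block}
Let $\omega$ be a stick independent of $(\omega_k)$. For measurable $F\ge0$,
\[ \E\big[F\big(\omega'_T,S'(T),(\omega'_{T-1},\dots,\omega'_1)\big);T<\infty\big]=\E\sum_{z=0}^{\xi-1}F\big(\omega,z,(\omega_k)_{0\le k<\tau(\xi-1-z)}\big). \]
In particular, for every interval $I$,
\begin{equation}\label{eq:age}
\P\big(T<\infty,\ |\mu'_T|\in I,\ c_pR\in\d r\big)=g_p\int_{|\mu|\in I}\mu(\d r)\,\d\Lambda_p.
\end{equation}
\end{lemma}

\begin{proof}
The event $\{T=t,\,S'(t-1)=-j\}$ says that $S'<0$ on $\{1,\dots,t-1\}$, that $S'(t-1)=-j$, and that $\xi'_t\ge j+1$. The first two conditions mean that the walk built from $\omega'_{t-1},\dots,\omega'_1$ first hits $-j$ at time $t-1$. On this event $S'(T)=\xi'_t-1-j$. Now sum over $t$ and $j$.
\end{proof}

\subsection{Two properties of the spine}\label{sub:spine}
Let $m\le n$ and $h=\min_{[m,n]}\cH$. The ancestors of $n$ that are smaller than $m$ are the ancestors of $m$ in generations $0,\dots,h-1$. All of them satisfy $r(k,n)=r(k,m)$, except possibly the last. We refer to this as the \emph{snake property}.

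Next, let $\Pi^{\le\eps}_p(t)$ consist of the atoms of $\Pi_p(t)$ with mass at most $\eps$.

\begin{lemma}\label{lem:small}
Under \textup{G$'$} and \textup{C1$'$}, for fixed $t$ the sequence $\H_p(t)$ is tight, and
\[ \sup_{x\ge0}\big|\Pi_p^{\le\eps}(t)[0,x]-\drift\,(x\wedge\cH_p(t))\big|\Rightarrow_{p,\eps}0. \]
\end{lemma}

\begin{proof}
Use the blocks seen from $[pt]$. Since $\cH_p(t)$ is tight, only the first $K/g_p$ of them matter. The sum of their scaled ages is tight by C1$'$. By~\eqref{eq:age}, the variables $c_pR_i\one(c_pR_i\le\eps)$ have mean $g_p\int_{(0,\eps]}r\,\nu_p(\d r)$, and their variance is at most $\eps$ times this mean. Conclude by~\eqref{eq:drift} and Kolmogorov's maximal inequality.
\end{proof}

\section{General convergence result}\label{sec:general}

\subsection{Statement}
Let $\nu_p^\delta=\int_{|\mu|\le\delta}\mu\,\d\Lambda_p$. We say that \emph{the characteristics converge to $(\Lambda,\nu_0)$} if $\Lambda_p\to\Lambda$ and
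\begin{equation}\label{eq:dust}
\lim_{\delta\to0}\limsup_p|\nu_p^\delta(h)-\nu_0(h)|=0
\end{equation}
for every bounded continuous $h$ that vanishes near $0$. We then put
\[ \phi_0(\lambda)=\drift\lambda+\int(1-e^{-\lambda r})\nu_0(\d r),\qquad \nu_\Lambda=\int\mu|_{(0,\infty)}\,\d\Lambda. \]

\begin{thm}{A$'$}[Triangular version of Theorem A]
Assume \textup{G$'$}, \textup{C1$'$} and \textup{C2$'$}.
\begin{enumerate}
\item Every subsequence has a further subsequence along which the characteristics converge. Any limit satisfies $\nu_0+\nu_\Lambda\le\nu$. If $\psi'(0+)=0$, then $\Lambda_p\to\Lambda$ implies~\eqref{eq:dust} with $\nu_0=\nu-\nu_\Lambda$.
\item If the characteristics converge, then $\Pi_\infty$ has a continuous $\cW$-valued version and $(S_p,\cV_p,\Pi_p)\Rightarrow(S_\infty,\cV_\infty,\Pi_\infty)$. Jointly, the finite-dimensional distributions of $\H_p$ converge to those of $\H_\infty$. If $\cV_\infty$ is strictly increasing, the same holds for $(\H_p,\C^\star_p,\X_p)$. These limits are a.s.\ finite at each fixed time.
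\item Conversely, if $(S_p,\cV_p,\Pi_p)$ converges in distribution, then the characteristics converge.
\end{enumerate}
\end{thm}

The theorem applies along subsequences, so it contains Theorem~A.

Suppose that the characteristics converge. A diagonal argument gives $\delta_p\to0$ such that $\nu_p^{\delta_p}(h)\to\nu_0(h)$ for all $h$ as above. We call a stick \emph{light} if $|\mu|\le\delta_p$. Let
\[ \Xi_p=\sum_{k\ge0}\epsilon_{(k/p,w_k,\mu_k)},\qquad Y_p=(S_p,\cV_p,\Xi_p),\qquad Y=(S_\infty,\cV_\infty,\Xi). \]
The measure $\Xi_p$ is tested against bounded continuous functions supported in a set $[0,t]\times\{w+|\mu|\ge\delta\}$. The key fact is that the large ages of light individuals always decouple from $Y_p$. Its proof is postponed to Section~\ref{sec:ind}.

\begin{prop}\label{prop:ind}
Let $\eps>0$ with $\nu\{\eps\}=0$. Take i.i.d.\ blocks, and let $Y'_p$ be the triple $Y_p$ built from their concatenation. Let $D_p=\sum_i\epsilon_{(g_pi,c_pR_i)}$, the sum being over the blocks that end with a light stick and satisfy $c_pR_i>\eps$. Then $(Y'_p,D_p)\Rightarrow(Y',D)$, where $D$ is a Poisson measure with intensity $\d x\otimes\nu_0|_{(\eps,\infty)}$, independent of $Y'$.
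\end{prop}

\subsection{Proof of Theorem A$'$}

\subsection*{Step 1: proof of (1)}
By (F3), $\Lambda_p(w+|\mu|>\delta)$ is bounded in $p$, and it is uniformly small for large $\delta$. Given $\eta>0$, choose $r_j$ with $\sup_p\nu_p(r_j,\infty)\le\eta4^{-j}$. Markov's inequality gives
\[ \Lambda_p\big(\mu(r_j,\infty)>2^{-j}\text{ for some }j\ge1\big)\le\eta. \]
So $(\Lambda_p)$ is bounded and tight on each set $\{w+|\mu|\ge\delta\}$, hence relatively compact. Since $\nu_p^\delta\le\nu_p$, a further extraction makes $\nu_p^{1/j}$ converge for every $j$. The limits decrease to a measure $\nu_0$, and \eqref{eq:dust} follows by monotonicity in $\delta$.

If $\delta<K$ are not atoms of $\pi$, then
\[ \nu_p(h)=\nu_p^\delta(h)+\int_{\delta<|\mu|\le K}\mu(h)\,\d\Lambda+o(1)+\int_{|\mu|>K}\mu(h)\,\d\Lambda_p. \]
This gives $\nu_0+\nu_\Lambda\le\nu$. If $\psi'(0+)=0$, the last term is negligible as $K\to\infty$ by~\eqref{eq:UI}, which proves the last claim.

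\subsection*{Step 2: convergence of $Y_p$}
Until Step~6 we assume that the characteristics converge. The Poisson limit theorem gives $\Xi_p\Rightarrow\Xi$, so $(Y_p)$ is tight. Any accumulation point has jointly independent increments, and the jumps of its first two components are the $|\mu_s|$ and the $w_s$. A Brownian motion and a Poisson measure relative to the same filtration are independent \cite[Theorem~II.6.3]{IW}. By the L\'evy--It\^o decomposition, the accumulation point therefore has the law of $Y$. With (F1) we obtain $(Y_p,\cH_p)\Rightarrow(Y,\cH_\infty)$.

\subsection*{Step 3: ancestors with many children}
Fix $t>0$ and $\delta>0$ with $\pi\{\delta\}=0$. By Skorohod's representation, suppose that the convergence of Step~2 is almost sure. The individuals $k<[pt]$ with $|\mu_k|>\delta$ then correspond to the finitely many atoms of $\Xi$ with $s<t$ and $|\mu_s|>\delta$. If $k$ corresponds to $s$, the jump of $S_p$ at $(k+1)/p$ converges to the jump of $S_\infty$ at $s$. Hence $Z(k,[pt])/a_p\to Z_\infty(s,t)$.

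By the strong Markov property at $s$ and (F2), the law of $Z_\infty(s,t)$ given $(s,\mu_s)$ has no atom. So almost surely $Z_\infty(s,t)$ is neither $0$, nor $|\mu_s|$, nor a discontinuity point of $f_s$. Quantile functions converge at continuity points. Therefore, for large $p$, we have $k\prec[pt]$ if and only if $Z_\infty(s,t)>0$, and
\[ \big(g_p\cH(k),\,r(k,[pt])\big)\to\big(\cH_\infty(s),\,f_s(Z_\infty(s,t))\big). \]
Since $\H_p(t)$ is tight and $\delta$ is arbitrary, the series in~\eqref{eq:limit} has finite mass a.s.

\subsection*{Step 4: light ancestors}
Fix $0=t_0<t_1<\dots<t_q$ and put $n_i=[pt_i]$. Let $N^i_p$ be the point measure of the pairs $(g_p\cH(k),r(k,n_i))$, over the light ancestors $k$ of $n_i$ with $r(k,n_i)>\eps$. We claim that, jointly with $(Y_p,\cH_p)$, the $N_p^i$ converge to the point measures of the jumps larger than $\eps$ of the $\Pi^0(t_i)$.

Realize $\omega_{n_i-1},\dots,\omega_{n_{i-1}}$ as the first terms of a concatenation of i.i.d.\ blocks, independently for each $i$. Let $D_p^i$ be the associated measure of Proposition~\ref{prop:ind}. In any joint limit, the increments of $Y$ on $[t_{i-1},t_i]$ are obtained from the $i$th triple $Y'$ by reversing time. Hence
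\[ (Y_p,\cH_p,D^1_p,\dots,D^q_p)\Rightarrow(Y,\cH_\infty,D^1,\dots,D^q), \]
where $Y,D^1,\dots,D^q$ are independent.

Let $h_i=\min_{[n_{i-1},n_i]}\cH$ and $m_i=\min_{[t_{i-1},t_i]}\cH_\infty$. By the snake property, $N^i_p$ splits into three parts.
\begin{itemize}
\item In the generations below $h_i-1$, it coincides with $N_p^{i-1}$.
\item From generation $h_i$ on, it is the image under $(x,r)\mapsto(\cH_p(t_i)-x,r)$ of the restriction of $D^i_p$ to $x\le\cH_p(t_i)-g_ph_i$.
\item It may have one atom in generation $h_i-1$.
\end{itemize}
This last atom is absent with probability tending to one. Indeed, apply Proposition~\ref{prop:ind} to the blocks seen from $n_i$. The limit $D$ is independent of $Y$ on $[0,t_i]$, so it has no atom with abscissa $\cH_\infty(t_i)-m_i$.

Likewise, the atoms of the $D^i$ a.s.\ avoid any abscissa determined by $Y$, so we can pass to the limit in this decomposition. Given $Y$, the limit $N^i$ agrees with $N^{i-1}$ below level $m_i$. Between $m_i$ and $\cH_\infty(t_i)$ it is an independent Poisson measure with intensity $\d x\otimes\nu_0|_{(\eps,\infty)}$. This proves the claim.

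\subsection*{Step 5: finite-dimensional convergence}
Let $\Pi_p^{\eps,\delta}(t)$ be $\drift$ times Lebesgue measure on $[0,\cH_p(t))$, plus those atoms of $\Pi_p(t)$ with mass larger than $\eps$ whose ancestor is light or has $|\mu|>\delta$. Define $\Pi_\infty^{\eps,\delta}(t)$ by the corresponding truncation of~\eqref{eq:limit}. For $\eps,\delta$ outside a countable set, Steps~3 and~4 give the joint convergence of the positions and masses of these atoms at times $t_1,\dots,t_q$.

We check that the positions obtained in Steps~3 and~4 are distinct and lie in $(0,\cH_\infty(t))$. Call a finite block \emph{visible} if $c_pR>\eps$ or if its last stick has $|\mu|>\delta$. By~\eqref{eq:age} and (F3), this has probability $O(g_p)$. Among the first $K/g_p$ blocks, the probability of finding two visible ones at distance at most $\eta/g_p$, or one with index at most $\eta/g_p$, is thus $O(\eta)$. So the positions are distinct and smaller than $\cH_\infty(t)$. Those of Step~4 are clearly positive. Those of Step~3 are positive by (F1) and the compensation formula, as $\cH_\infty$ is predictable.

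It follows that the distribution functions of the $\Pi_p^{\eps,\delta}(t_i)$ converge jointly in $J_1$ to those of the $\Pi^{\eps,\delta}_\infty(t_i)$, together with their total masses. It remains to remove the truncation. By~\eqref{eq:age}, the probability that $[pt]$ has an ancestor $k$ with $r(k,[pt])>\eps$ and $\delta_p<|\mu_k|\le\delta$ is at most
\[ \P(\cH_p(t)>K)+K\,(\nu_p^\delta-\nu_p^{\delta_p})(\eps,\infty). \]
This vanishes as $p\to\infty$, then $\delta\to0$, then $K\to\infty$. By Lemma~\ref{lem:small}, the distribution functions of $\Pi_p(t)$ and $\Pi_p^{\eps,\delta}(t)$ are therefore uniformly close in probability as $p\to\infty$, then $\delta\to0$, then $\eps\to0$. The same holds for $\Pi_\infty(t)$, whose mass is finite. Hence
\[ \big(Y_p,\cH_p,(\Pi_p(t_i),\H_p(t_i))_{i\le q}\big)\Rightarrow\big(Y,\cH_\infty,(\Pi_\infty(t_i),\H_\infty(t_i))_{i\le q}\big). \]
The spines converge in $J_1$ along with their life-times, and so they converge in $\cW$.

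\subsection*{Step 6: end of the proof of (2)}
The snake property gives, for $s\le t$,
\begin{equation}\label{eq:modulus}
d(\Pi_p(s),\Pi_p(t))\le\cH_p(s)+\cH_p(t)-2\min_{[s,t]}\cH_p+g_p.
\end{equation}
In the limit it shows that, for fixed $s\le t$, the paths $\Pi_\infty(s)$ and $\Pi_\infty(t)$ a.s.\ agree strictly below $\min_{[s,t]}\cH_\infty$. For any $t$ and $x<\cH_\infty(t)$, define $\Pi_\infty(t)[0,x]$ as the common value of $\Pi_\infty(s)[0,x]$ for rational $s$ close to $t$. This version satisfies~\eqref{eq:modulus} without the term $g_p$, so it is continuous. Approximating on a finite grid of times, we deduce from~\eqref{eq:modulus} and Step~5 that $\Pi_p\Rightarrow\Pi_\infty$, jointly with the variables above.

Suppose now that $\cV_\infty$ is strictly increasing. Fix $t$ and let $n=\cV^{-1}(t/v_p)$. Jointly with the above, $n/p\Rightarrow\cV_\infty^{-1}(t)$, and so $\Pi_p(n/p)\Rightarrow\Pi_\infty(\cV^{-1}_\infty(t))$. Also $\X_p(t)\Rightarrow\X_\infty(t)$, because a.s.\ no jump of $\cV_\infty$ ends exactly at $t$ \cite[Proposition~III.2]{Ber}.

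It remains to pass to terminal values. For a non-decreasing path $f$ with life-time $h$, extended by $0$ to negative times, let $G_\eta(f)=\eta^{-1}\int_\eta^{2\eta}f(h-x)\,\d x$. This functional is continuous on such paths, and increases to $f(h-)$ as $\eta\downarrow0$. Each event $\{n=j\}$ is invariant under reversal of $\omega_0,\dots,\omega_{j-1}$. Hence $(\omega_{n-1},\dots,\omega_0)$ has the law of $(\omega_0,\dots,\omega_{n-1})$, an initial segment of an i.i.d.\ sequence. So the non-negative variable $\C_p^\star(t)-G_\eta(\Pi_p(n/p))$ is stochastically dominated by $c_p\sum_{i\le2\eta/g_p}R_i$. This sum is tight and $\Rightarrow_{p,\eta}0$. Therefore $\C^\star_p(t)$ is tight, and converges jointly to $\C^\star_\infty(t)$.

\subsection*{Step 7: proof of (3)}
By (1) and (2), it is enough to recover $(\Lambda,\nu_0)$ from the law of $(S_\infty,\cV_\infty,\Pi_\infty)$. The jumps of the first two processes give the $w_s$ and the $|\mu_s|$. If $t>s$ is rational and $Z_\infty(s,t)>0$, then $\Pi_\infty(t)\{\cH_\infty(s)\}=f_s(Z_\infty(s,t))$, because the positions in Step~5 are distinct. As $t$ increases, $Z_\infty(s,t)$ decreases continuously from $|\mu_s|$ to $-\infty$. So $f_s$ is known on a dense subset of $(0,|\mu_s|)$. This determines $\Xi$, hence $\Lambda$, and then $\Pi^0$ by subtraction. Finally $\E e^{-\lambda|\Pi^0(1)|}=\E e^{-\phi_0(\lambda)\cH_\infty(1)}$ determines $\phi_0$. \qed

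\subsection{Every admissible limit occurs}

\begin{prop}\label{prop:realize}
Consider offspring laws that satisfy \textup{G$'$}. Let $\phi_0$ be the exponent of a subordinator. Let $\Lambda$ satisfy $\Lambda(|\mu|\in\cdot)=\pi$ on $(0,\infty)$ and $\int\big(w\wedge1+\int(r\wedge1)\mu(\d r)\big)\d\Lambda<\infty$. Then there are sticks with these offspring laws that satisfy \textup{C1$'$} and \textup{C2$'$} and whose limit is given by $(\Lambda,\phi_0)$. The drift of $\cV_\infty$ can be prescribed.
\end{prop}

\begin{proof}
Fix $I=(1/K,K]$ with endpoints that are not atoms of $\pi$. If $\pi(I)>0$, couple $\xi$ given $\{\xi/a_p\in I\}$ with a pair $(w,\mu)$ of law $\Lambda(\,\cdot\mid|\mu|\in I)$, in such a way that $\xi/a_p-|\mu|\Rightarrow0$. On this event, give the stick the scaled length $w$ and i.i.d.\ scaled ages with law $\mu/|\mu|$. In all other cases, set these quantities to $0$.

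Let $R^0$ and $\cV^0$ be independent subordinators, the first with exponent $\phi_0$, the second with the prescribed drift and L\'evy measure $\Lambda(\d w,\mu=0)$. Add $R^0(g_p)+g_p^2$ to all scaled ages, and $\cV^0(1/p)+p^{-2}$ to the scaled length. Since $\E\xi\to1$, the law of large numbers shows that C1$'$ and C2$'$ hold and that the characteristics converge. The limit is $(\Lambda^K,\phi_0)$, where $\Lambda^K$ is obtained from $\Lambda$ by moving $(w,\mu)$ to $(0,|\mu|\epsilon_0)$ whenever $|\mu|\notin I\cup\{0\}$.

Now let $K=K_p\to\infty$ slowly enough. To ensure $V\ge M$, add $M$ to the life-length. The limit is unchanged if $v_p/c_p$ is chosen so small that $v_p\sum_{k<p}M_k\Rightarrow0$.
\end{proof}

\section{Characterization of the Bellman--Harris class}

\begin{thm}{B$'$}[Triangular version of Theorem B]
Under \textup{G$'$}, \textup{C1$'$} and \textup{C2$'$}, the following are equivalent:
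\begin{enumerate}
\item condition \eqref{IC1};
\item $g_p^{-1}\E\big[\cP[\eps/c_p,\infty);\ \xi>\delta a_p\big]\to0$ for all $\eps,\delta>0$;
\item $\Pi_p$ converges to the $\psi/\phi$-snake;
\item for each $t$, $\H_p(t)$ converges in law to the terminal value of this snake at time $t$.
\end{enumerate}
Moreover, $\cV_\infty$ and $\Pi_\infty$ are independent at every accumulation point if and only if \eqref{IC2} holds. All these properties hold when $\psi$ is a multiple of $\lambda^2$.
\end{thm}

The implication from (1) to (3) is \cite[Theorem~B$'$]{SS2}.

\subsection*{Step 1: a Laplace transform}
For $q>0$ let $s=e^{-q/p}$ and $u=\E s^{\tau(1)}$, so that $u=s\,\E u^\xi$. Lemma~\ref{lem:block} gives $\E s^T=s\,\E\sum_{j<\xi}u^j=(s-u)/(1-u)$. By (F2),
\[ \kappa_p(q):=g_p^{-1}\E(1-s^T)=\frac{1-s}{g_p(1-u)}\ \longrightarrow\ \kappa(q):=\frac q{\psi^{-1}(q)}. \]
Let $N=[p\mathbf e]$, with $\mathbf e$ an independent exponential variable of rate $q$. Summing over the number of blocks completed by time $N$, we find
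\begin{equation}\label{eq:laplace}
\E e^{-\lambda c_p\H(N)}=\frac{1-\E s^T}{1-\E[s^Te^{-\lambda c_pR}]}=\frac{\kappa_p(q)}{\kappa_p(q)+\phi_p(\lambda)-J_p},
\end{equation}
where $J_p=g_p^{-1}\E[(1-s^T)(1-e^{-\lambda c_pR})]$. Similarly $\P(\cH(N)\ge h)=(\E s^T)^h$, so $\cH_\infty(\mathbf e)$ is exponential with rate $\kappa(q)$.

Since $1-e^{-qx}\le q(1+\delta)(1-e^{-x})$ for $0\le x\le\delta$, we have
\[ \kappa_p(q)-q(1+\delta)\kappa_p(1)\le g_p^{-1}\P(T\ge\delta p)\le\frac{\kappa_p(1)}{1-e^{-\delta}}. \]
The left-hand side has a positive limit for small $q$, because $\psi^{-1}(0+)=0$. Hence \eqref{IC1} is equivalent to
\begin{equation}\label{eq:IC}
g_p^{-1}\P(c_pR\ge\eps,\ T\ge\delta p)\to0\quad\text{for all }\eps,\delta>0.
\end{equation}

\subsection*{Step 2: the four equivalences}
Assume~\eqref{eq:IC}. Given $\eta>0$, choose $\delta'$ such that $\P(\tau([\eta a_p])\ge\delta'p)\ge1/2$ for large $p$. In Lemma~\ref{lem:block}, all but at most $\eta a_p$ values of $z$ satisfy $\xi-1-z\ge[\eta a_p]$. So the quantity in (2) is at most
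\[ 2g_p^{-1}\P(c_pR\ge\eps,\ T\ge\delta'p)+\eta\,p\,\P(\xi>\delta a_p), \]
and (2) follows.

Under (2), every limit of the characteristics has $\nu_0=\nu$ and $\nu_\Lambda=0$. Theorem~A$'$ then gives (3). The same theorem shows that (3) implies (4).

Under (4), the left-hand side of~\eqref{eq:laplace} converges to $\E e^{-\phi(\lambda)\cH_\infty(\mathbf e)}=\kappa(q)/(\kappa(q)+\phi(\lambda))$. Thus $J_p\to0$, and Markov's inequality gives~\eqref{eq:IC}.

\subsection*{Step 3: independence of the time change}
Condition \eqref{IC2} says that every accumulation point satisfies $\Lambda(w>0,\mu\ne0)=0$. In that case $\cV_\infty$ depends only on the atoms of $\Xi$ with $\mu=0$. These play no part in $(S_\infty,\Pi_\infty)$, which gives independence.

Conversely, suppose that $\cV_\infty$ is independent of $\Pi_\infty$. It is then independent of $\tau=\tau_\infty(1)$, by (F1). Let $\chi$ be its Laplace exponent and choose $b$ with $\psi(b)>\chi(1)$. Then $\E e^{-bS_\infty(t)-\cV_\infty(t)}=e^{t\Psi}$, where
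\[ \Psi=\psi(b)-\chi(1)+J,\qquad J=\int(1-e^{-b|\mu|})(1-e^{-w})\,\d\Lambda. \]
The martingale $\exp(-bS_\infty(t)-\cV_\infty(t)-t\Psi)$ is bounded up to time $\tau$. Optional stopping and independence give
\[ e^{-b}=\E e^{-\cV_\infty(\tau)-\tau\Psi}=\E e^{-\tau(\psi(b)+J)}. \]
Since also $e^{-b}=\E e^{-\tau\psi(b)}$, we get $J=0$, as required.

Finally, if $\psi$ is a multiple of $\lambda^2$, then \eqref{eq:UI} gives both (2) and~\eqref{IC2}. \qed

\begin{remark}
Assumption C1$'$ is itself necessary. Suppose that G$'$ holds with $\psi'(0+)=0$, and that $\H_p(t)$ converges in law for every $t$. The last denominator in~\eqref{eq:laplace} then has a limit $k(q,\lambda)$, with $k(q,0+)=\kappa(q)$. As $0\le J_p\le\kappa_p(q)$, the limit points of $\phi_p(\lambda)$ lie between $k(q,\lambda)-\kappa(q)$ and $k(q,\lambda)$. Since $\kappa(0+)=0$, the sequence $\phi_p$ converges to a function that is continuous at $0$. This is C1$'$.
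\end{remark}

\section{Functional convergence of the height and contour processes}\label{sec:functional}

We treat the two cases together. Give each stick a \emph{length} $\ell$ and a \emph{duration} $\Delta$:
\[ (\ell,\Delta)=(c_pM,1/p)\ \text{ in the height case},\qquad(\ell,\Delta)=(c_pV,v_pV)\ \text{ in the contour case}. \]
Let $W(n)=\sum_{k<n}\Delta_k$, so that $X_p$ visits $n$ during $[W(n),W(n+1))$. The profile $\Gamma$ is non-decreasing on $(-\infty,0)$, non-increasing on $[0,\infty)$, and has supremum $\ell$. Put
\[ n_p(r)=p\,\P(\ell>r),\qquad\zeta=\max_{k<\tau(1)}\big(c_p\H(k)+\ell_k\big). \]
Thus $\zeta/c_p$ is the date of the last birth, respectively of the last death, in the first tree. The chronological counterpart of the extinction condition in G$'$ is
\begin{equation}\tag{X}\label{X}
\limsup_p\ a_p\,\P(\zeta>\eta)<\infty\quad\text{for every }\eta>0.
\end{equation}

\begin{thm}{C$'$}[Triangular version of Theorem C]
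Assume \textup{G$'$} and \textup{C1$'$}. In the contour case, assume also \textup{C2$'$} with $\cV_\infty$ strictly increasing. Then $(X_p)$ is tight in $J_1$, respectively $M_1$, if and only if \eqref{X} holds and \eqref{P} holds for the corresponding modulus.
\end{thm}

These assumptions are in force throughout the section. We use the classical criterion, see \cite[Sections~13 and~16]{Bil} and \cite[Sections~12.9 and~12.12]{Whi}. Processes on $\R_+$ started from $0$ are tight if and only if, for every $u_0$, their suprema in absolute value on $[0,u_0]$ are tight and
\begin{equation}\label{eq:criterion}
\w(X_p|_{[0,u_0]},\sigma)+\sup_{[0,\sigma]}|X_p|\Rightarrow_{p,\sigma}0.
\end{equation}

\subsection{Two preliminary lemmas}

\begin{lemma}\label{lem:X}
Condition \eqref{X} is equivalent to
\begin{equation}\label{eq:X'}
\max_{k\le\sigma p}\big(c_p\H(k)+\ell_k\big)\Rightarrow_{p,\sigma}0,
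\end{equation}
and also to $\sup_{[0,\sigma]}X_p\Rightarrow_{p,\sigma}0$. It implies $\limsup_pn_p(r)<\infty$ for every $r>0$.
\end{lemma}

\begin{proof}
For fixed $x>0$, the individuals $k\le\sigma p$ belong to the first $xa_p$ trees, with probability close to one when $\sigma$ is small. A union bound then shows that \eqref{X} implies~\eqref{eq:X'}.

Conversely, assume~\eqref{eq:X'}. Choose $\sigma$ and then $x$ so that, with probability at least $1/2$ for large $p$, the maximum in~\eqref{eq:X'} is at most $\eta$ and $\tau([xa_p])\le\sigma p$. Then $\P(\zeta\le\eta)^{[xa_p]}\ge1/2$, which gives~\eqref{X}. Also $\P(\ell\le\eta)^{[\sigma p]}\ge1/2$, which bounds $n_p(\eta)$.

The second equivalence holds because $W([p\,\cdot])$ converges to a strictly increasing subordinator.
\end{proof}

\begin{lemma}\label{lem:tail}
Condition \eqref{P} implies $\lim_{r\to\infty}\limsup_pn_p(r)=0$.
\end{lemma}

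\begin{proof}
Suppose that $\w(\Gamma,2\delta)\le1$. Taking $y_1=-\delta$, $y_3=\delta$ and $y_2$ at or just before $0$, we get $\ell\le1+\Gamma(-\delta)\vee\Gamma(\delta)$. Hence $\ell\le\max(1,\Delta/\delta,1+\Gamma(\delta))$. Moreover $\Gamma(\delta)>r$ implies $\mu(r,\infty)\ge\delta$. Therefore
\[ n_p(1+r)\le p\,\P(\w(\Gamma,2\delta)>1)+p\,\P(\Delta>\delta r)+\nu_p(r,\infty)/\delta. \]
Let $p\to\infty$, then $r\to\infty$, then $\delta\to0$.
\end{proof}

\subsection{The contribution of short sticks}

\begin{prop}\label{prop:LLN}
Under \eqref{X}, for every $t$,
\[ \max_{n\le pt}\Big|\sum_{k<n:\ \ell_k\le\eps}r(k,n)-\drift\,g_p\cH(n)\Big|\Rightarrow_{p,\eps}0. \]
\end{prop}

\begin{proof}
Let $Q^\eps(n)=\sum_{k<n}r(k,n)\one(r(k,n)\le\eps)$ and $B=\{k\le pt:\ell_k>\eps\}$. For every $\eps'>0$, the sum in the statement lies between $Q^{\eps'}(n)-\eps'|B|$ and $Q^\eps(n)$. By Lemma~\ref{lem:X}, $|B|$ is tight for fixed $\eps$. It is thus enough to prove the statement for $Q^\eps$.

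Fix $\eta>0$. Let $\rho_0=0$ and
\[ \rho_{j+1}=\inf\Big\{n>\rho_j:\sum_{\rho_j\le k<n}r(k,n)>\eta\Big\}. \]
These stopping times have i.i.d.\ increments, and $\lim_{\sigma\to0}\limsup_p\P(\rho_1\le\sigma p)=0$ by~\eqref{eq:X'}. In particular $\limsup_p\E e^{-\rho_1/p}<1$, so the number of $\rho_j$ in $[0,pt]$ is tight. A union bound over their gaps, together with (F1), now gives a finite deterministic grid of $[0,t]$ with the following property. With probability at least $1-\eta$ for large $p$, each cell contains at most one $\rho_j/p$, and $\cH_p$ oscillates by at most $\eta$ on each cell.

On this event, let $n$ lie in a cell whose first index is $m$. We bound the contribution to $Q^\eps(n)$ of the $k\in[m,n)$. If no $\rho_j$ lies in $(m,n]$, it is at most $\eta$. If $\rho_j\in(m,n]$, the $k\ge\rho_j$ contribute at most $\eta$, and $k=\rho_j-1$ contributes at most $\eps$. The remaining $k$ contribute at most $\eta$, because $r(k,n)\le r(k,\rho_j-1)$. So the contribution always lies in $[0,2\eta+\eps]$.

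By the snake property, the $k<m$ contribute $\Pi_p^{\le\eps}(m/p)[0,g_ph)$ up to an error $\eps$, where $h=\min_{[m,n]}\cH$. Apply Lemma~\ref{lem:small} at the finitely many grid points. We obtain
\[ \max_{n\le pt}|Q^\eps(n)-\drift\,g_p\cH(n)|\le(2+\drift)\eta+U_{p,\eps},\qquad U_{p,\eps}\Rightarrow_{p,\eps}0. \]
Since $\eta$ is arbitrary, this proves the result.
\end{proof}

\subsection{Proof of Theorem C$'$}

\subsection*{Step 1: necessity}
Suppose that $(X_p)$ is tight. Then \eqref{X} follows from \eqref{eq:criterion} and Lemma~\ref{lem:X}. If \eqref{P} fails, there are $\eta,c>0$ and $\sigma_p\to0$ such that $p\,\P(\w(\Gamma,\sigma_p)>\eta)\ge c$ along a subsequence. Let $k$ be the first index with $\w(\Gamma_k,\sigma_p)>\eta$, so that $\P(k<p)\ge1-e^{-c}$. By right-continuity we can pick, as functions of $\omega_k$, rationals $y_1<y_2<y_3\le y_1+2\sigma_p$ with $m(\Gamma_k(y_1),\Gamma_k(y_2),\Gamma_k(y_3))>\eta$.

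For $y<0$ let $u(y)=W(k+1)+\max(y,-\Delta_k)$. For $y\ge0$ let $u(y)=W(n)$, where $n\ge k+1$ is the first time at which $S(n)=S(k+1)-\min([a_py],\xi_k)$. Then
\[ X_p(u(y))=c_p\H(k)+\Gamma_k(y), \]
except when $[a_py]\ge\xi_k$. In that case $\Gamma_k(y)=0$ and the equality becomes $\le$. Only $y_3$ can be exceptional, since $\Gamma_k(y_2)\ne\Gamma_k(y_3)$. Lowering the third value when it is already the smallest does not decrease $m$. So the values of $X_p$ at the three times $u(y_i)$ have $m>\eta$.

By the strong Markov property, $u(y_3)-u(y_1)$ is stochastically dominated by $2\sigma_p+W(\tau([2\sigma_pa_p]+1))$, which tends to $0$ in probability. On $\{k<p\}$ we have $u(y_3)\le W(n^*)$, where $n^*$ is the first root with label at least $p$. By (F2), $W(n^*)$ is tight. This contradicts~\eqref{eq:criterion}.

\subsection*{Step 2: reduction to finitely many sticks}
Assume now \eqref{X} and~\eqref{P}. Define the non-decreasing function
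\[ \chi_k(u)=\begin{cases}u-W(k+1)&\text{if }u<W(k+1),\\ (\xi_k-1-Z(k,n))/a_p&\text{if }W(n)\le u<W(n+1),\ n>k.\end{cases} \]
Then $X_p=\sum_kF_k$ with $F_k=\Gamma_k\circ\chi_k$. The function $F_k$ vanishes except while $k$ or one of its descendants is being visited.

Fix $u_0$, and choose $t$ such that $W([pt])>u_0$ with probability close to one. Let $B=\{k\le pt:\ell_k>\eps\}$ and $G=\sum_{k\in B}F_k$. Let $n(u)$ be the individual visited at time $u$. By Proposition~\ref{prop:LLN}, for small $\eps$ the process $X_p-G$ is uniformly close to $\drift\,g_p\cH(n(\cdot))$ on $[0,u_0]$. The latter is tight with continuous limits, since this holds for both $\cH_p$ and $n(\cdot)/p$.

By Lemmas~\ref{lem:X} and~\ref{lem:tail}, $|B|$ and $\max_B\ell_k$ are tight. This controls the supremum of $X_p$, and Lemma~\ref{lem:X} controls its behavior near $0$. If we add to a function another one that oscillates by at most $\eta$ on an interval, then $m$ changes by at most $\eta$ for triples in that interval. So it remains to prove that $\w(G|_{[0,u_0]},\sigma)\Rightarrow_{p,\sigma}0$ for fixed $\eps$.

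\subsection*{Step 3: long sticks do not interfere}
Fix $\eta>0$. For $j<k$ put $y_{jk}=\chi_j(W(k))$. We choose successively $K$, $b$, $\delta$ and $\sigma$ so that the following events have probability close to one for large $p$.
\begin{itemize}
\item[(a)] $|B|\le K$, and $\ell_k\le K$ for all $k\in B$.
\item[(b)] Distinct elements of $B$ are more than $bp$ apart.
\item[(c)] For $k\in B$ we have $\w(\Gamma_k,\delta)\le\eta$. For $j<k$ in $B$, the function $\Gamma_j$ oscillates by at most $\eta/K$ on $[y_{jk}-\delta,y_{jk}+\delta]\cap\R_+$.
\item[(d)] On every subinterval of $[0,u_0]$ of length $\sigma$, $n(\cdot)$ increases by at most $bp$ and every $\chi_k$ increases by at most $\delta$.
\end{itemize}
We have already seen (a), and (b) follows from a first moment bound. Property (d) holds because $n(\cdot)/p$ has a continuous limit and $S_\infty$ has no negative jump. The first part of (c) follows from~\eqref{P}.

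For the second part of (c), note that $y_{jk}$ is independent of $(\omega_j,\omega_k)$ and distributed as $-\min_{[0,k-j-1]}S/a_p$. By (F2) and a compactness argument,
\[ \iota(\delta):=\limsup_p\ \sup_{bp<k-j\le tp}\ \sup_{y\in\R}\ \P(|y_{jk}-y|\le\delta)\ \longrightarrow\ 0\quad\text{as }\delta\to0. \]
A monotone function with values in $[0,K]$ that oscillates by more than $\eta/K$ on an interval must cross a multiple of $\eta/K$ there. Given $\omega_j$ with $\ell_j\le K$, the forbidden values of $y_{jk}$ are therefore covered by $K^2/\eta+1$ intervals of length $2\delta$. On the events (a) and (b), the probability that some pair is forbidden is thus asymptotically at most $t^2(K^2/\eta+1)\,\iota(\delta)\limsup_pn_p(\eps)^2$. This is small for small $\delta$.

Assume (a)--(d), and let $I\subset[0,u_0]$ be an interval of length $\sigma$. Let $k$ be the largest element of $B$ such that $k$ or a descendant of $k$ is visited at some time $u\in I$. If there is none, then $G=0$ on $I$. For $j>k$ in $B$ we have $F_j=0$ on $I$. For $j<k$ in $B$ we have $Z(j,n(u))=Z(j,k)$, that is, $\chi_j(u)=y_{jk}$. By (b) and (d), $\chi_j$ maps $I$ into $[y_{jk}-\delta,y_{jk}+\delta]\cap\R_+$. By (a) and (c), $G-F_k$ then oscillates by at most $\eta$ on $I$. Finally $\w(F_k|_I,\sigma)\le\w(\Gamma_k,\delta)\le\eta$. Hence $\w(G|_{[0,u_0]},\sigma)\le2\eta$, which completes the proof. \qed

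\subsection{A sufficient condition for \eqref{X}}
Like the extinction condition in G$'$, condition \eqref{X} involves a whole tree. It follows from a weak condition on one stick.

\begin{prop}\label{prop:entropy}
If $\displaystyle\lim_{\eps\to0}\limsup_p\int_0^\eps\log(1+n_p(r))\,\d r=0$, then \eqref{X} holds.
\end{prop}

\begin{proof}
Let $\eps<1$ and $\eps_j=2^{-j}\eps$. Say that a stick has class $j\ge0$ if $\eps_{j+1}<\ell\le\eps_j$. Let $U_j(n)$ be the sum of the $r(k,n)$ over the $k$ of class $j$. To a block associate the variable equal to $c_pR$ if its last stick has class $j$, and to $0$ otherwise. It lies in $[0,\eps_j]$; let $m_j$ be its mean. Since $e^x\le1+2x$ on $[0,1]$, the maximal inequality for the exponential supermartingale built from the blocks seen from $n$ gives
\[ \P\big(U_j(n)>2m_j\cH(n)+y\big)\le e^{-y/\eps_j}. \]
This event is independent of $\omega_n$. Take $y=y_j:=\eps_j\log\big((1+n_p(\eps_{j+1}))/\eps_j\big)$. The probability that the event occurs for some $j$ and some $n<p$ \emph{of class $j$} is then at most $\sum_jn_p(\eps_{j+1})e^{-y_j/\eps_j}\le2\eps$.

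Suppose that this does not happen, and let $n\le p$ be arbitrary. If $k$ is its most recent ancestor of class $j$, then
\[ U_j(n)\le U_j(k)+\eps_j\le2m_j\cH(n)+y_j+\eps_j. \]
If it has no such ancestor, then $U_j(n)=0$. Summing over $j$ and using~\eqref{eq:age}, we get
\[ \sum_{k<n:\ \ell_k\le\eps}r(k,n)\le2g_p\cH(n)\int_{(0,1]}r\,\nu_p(\d r)+4\int_0^\eps\log(1+n_p(r))\,\d r+C\eps\log(2/\eps) \]
with $C$ universal. The hypothesis implies that $n_p(\eps)$ is bounded in $p$. So for small $\sigma$, with probability close to one, all $k\le\sigma p$ have $\ell_k\le\eps$ and $\sup_{[0,\sigma]}\cH_p$ is small. Letting $p\to\infty$, then $\sigma\to0$, then $\eps\to0$ gives~\eqref{eq:X'}.
\end{proof}

\section{Applications}

In this section the law of the sticks does not depend on $p$.

\subsection{Proof of Theorem C}
The sequence $c_p$ varies regularly with index $(1/\gamma-1)/\beta<0$. So there are integers $p_0\ge q\ge2$ such that $c_{[p/q]}\ge2c_p$ for $p\ge p_0$. Consequently
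\begin{equation}\label{eq:doubling}
n_p(r/2)\le2q\,n_{[p/q]}(r),\qquad p\ge p_0,\ r>0.
\end{equation}
The function $N(r)=p_0\vee\sup_pn_p(r)$ thus satisfies $N(r/2)\le2qN(r)$. Under \eqref{P} it is finite for large $r$, by Lemma~\ref{lem:tail}. Hence it grows at most like a power of $1/r$ as $r\to0$, and Proposition~\ref{prop:entropy} gives~\eqref{X}. Theorem~C now follows from Theorem~C$'$. \qed

\smallskip
To identify the limit of the contour, write $\C_p=\C^\star_p+(c_p/v_p)\X_p$ and use Theorem~A. When $\alpha=1$, the second term vanishes in probability at each fixed time $t$. Indeed $n(t)/p\Rightarrow t$, and the probability that some $k$ with $|k/p-t|\le\sigma$ has $\ell_k>\eps$ is asymptotically $O(\sigma)$.

\subsection{Proof of Theorem D}
(1) Here $\nu=0$ and $\drift=1$, so $\H_\infty=\cH_\infty$ at every accumulation point. If $\alpha=1$, then $\cV_\infty(t)=t$. If $n_p(1)\to0$, then $n_p(\eta)\to0$ for all $\eta$ by~\eqref{eq:doubling}. Since $\w(\Gamma,\delta)\le\ell$, condition \eqref{P} holds for $J_1$. The limit is continuous, so the convergence is locally uniform. Conversely, $X_p$ rises by $\ell_k$ within time $\Delta_k$, and $\max_{k<p}\Delta_k\Rightarrow0$. A continuous limit therefore forces $\max_{k<p}\ell_k\Rightarrow0$, whence $n_p(1)\to0$.

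(2) For $M_1$ we have $\w(\Gamma,\delta)\le\delta c_p/v_p$, because $\Gamma$ is unimodal and rises with slope $c_p/v_p$. So $c_p=O(v_p)$ implies~\eqref{P}. Conversely, \eqref{P} implies that $p\,\P(c_pV>r)$ is bounded for some $r$. Since $p\,\P(v_pV>x)$ converges to a positive multiple of $x^{-\alpha}$, the ratio $c_p/v_p$ is bounded.

(3) Tightness implies that $n_p(r)$ is bounded for each $r$. As $\nu_p^\delta(r,\infty)\le\delta\,n_p(r)$, we get $\nu_0=0$. Also $\drift=0$ when $\beta<1$. On the other hand, \eqref{IC1} would give $\nu_0=\nu\ne0$. \qed

\subsection{Proof of Theorem E}
Let $U(x)=\sum_{n\ge0}\P(\sigma_n\le x)$, which varies regularly with index $\theta$ \cite[Section~8.6]{BGT}. Constant factors in the scaling sequences are immaterial. We take $c_p$ with $p\,\P(c_pV>1)\to1$, then $a_p=U(1/c_p)$, and $v_p=c_p$ if $\theta\gamma<1$. If $\theta\gamma\ge1$, then C2 holds with $\alpha=1$, and $p\,\P(v_pV>\delta)\to0$ for every $\delta>0$.

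The process $c_p\sigma_{[a_p\cdot]}$ converges to a $\theta$-stable subordinator $\sigma_\infty$, which is the identity when $\theta=1$. Let $L$ be its continuous inverse. If $\theta<1$, then $\sigma_\infty$ a.s.\ jumps strictly across any given level $x>0$ \cite[Chapter~III]{Ber}. Conditionally on $c_pV=x_p\to x>0$, the continuous mapping theorem therefore gives
\begin{equation}\label{eq:renewal}
\mu\Rightarrow\d L|_{[0,x]},\qquad(\Gamma(y))_{y\ge0}\Rightarrow\big(\sigma_\infty((L(x)-y)-)\big)_{y\ge0}\ \text{ in }J_1,
\end{equation}
with $\sigma_\infty=0$ on the negative axis. Moreover $p\,\P(c_pV\in\d x)\to\theta\gamma x^{-\theta\gamma-1}\d x$ weakly on each $(\eps,\infty)$.

Short sticks do not contribute to the limit of $\Lambda_p$. Indeed $\E[\xi^2\mid V]\le2U(V)^2$, so Karamata's theorem gives
\[ \limsup_p\ p\,\P(c_pV\le\eps,\ \xi>\delta a_p)\le C\delta^{-2}\eps^{\theta(2-\gamma)}. \]
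Hence $\Lambda_p\to\Lambda$, where
\[ \int F\,\d\Lambda=\int_0^\infty\theta\gamma x^{-\theta\gamma-1}\,\E F\big(x\one(\theta\gamma<1),\ \d L|_{[0,x]}\big)\,\d x. \]
In particular $p\,\P(\xi>ya_p)\to\E[L(1)^\gamma]\,y^{-\gamma}$, which gives G. Karamata's theorem also gives
\[ \P(R>x)=\int_{(x,\infty)}\P(V\ge y)\,U(\d y)\sim\frac{U(x)\,\P(V>x)}{\gamma-1}. \]
So C1 holds with $\beta=\theta(\gamma-1)$, and $c_p$ is the right scaling up to a constant.

We turn to~\eqref{P}. Only sticks with $c_pV>\eta$ matter, and these have bounded total mass under $p\,\P$. In the height case, and in the contour case with $\theta\gamma<1$, \eqref{eq:renewal} shows that their profiles converge in $J_1$ on the whole line. So \eqref{P} holds for $J_1$, and $\phi_0=0$ by Theorem~D(3).

In the contour case with $\theta\gamma\ge1$, these profiles rise continuously from $0$ to $\ell$ in a vanishing time. Their $J_1$ modulus is then at least $\ell/2$, and \eqref{P} fails for $J_1$. When $\Delta<\delta$, their $M_1$ modulus lies between $\ell-\Gamma(0)$ and $\ell-\Gamma(\delta)$. If $\theta=1$, the upper bound converges to $\delta\wedge x$, so \eqref{P} holds for $M_1$. If $\theta<1$, the lower bound converges to $x-\sigma_\infty(L(x)-)>0$, so \eqref{P} fails. Theorems~A and~C complete the proof. \qed

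\smallskip
When $\theta=1$ we have $f_s(z)=z^+$ for $z<|\mu_s|$. Then $\H_\infty(t)=\sum_{s<t}Z_\infty(s,t)^+$ is the total mass of the exploration process, which equals $S_\infty(t)-\inf_{[0,t]}S_\infty$ \cite[Section~1.2]{DLG}.

\section{Proof of Proposition~\ref{prop:ind}}\label{sec:ind}

Call a block \emph{special} if it contributes to $D_p$. By~\eqref{eq:age},
\[ \P(\text{special},\ c_pR\in\d r)=g_p\,\nu_p^{\delta_p}(\d r)\quad\text{on }(\eps,\infty), \]
so $D_p\Rightarrow D$ by the Poisson limit theorem. The convergence of $Y'_p$ was proved in Step~2 of Section~\ref{sec:general}. To prove independence, we show that the special blocks can be deleted without affecting $Y'_p$.

\subsection*{Step 1: special blocks are small}
Define the size of a finite block $e$ by
\[ \|e\|=\frac Tp+\sum_{j\le T}w'_j+\frac1{a_p}\max_{j\le T}|S'(j)|. \]
Let $\tau_p=\tau([\delta_pa_p])$ and
\[ \Theta_p=\frac{\tau_p+1}p+v_p\cV(\tau_p)+\frac2{a_p}\max_{n\le\tau_p}|S(n)|+\delta_p. \]
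By (F2) we have $\tau_p/p\Rightarrow0$, and so $\Theta_p\Rightarrow0$.

Consider the right-hand side of Lemma~\ref{lem:block}. If the last stick $\omega$ is light, then $\tau(\xi-1-z)\le\tau_p$ and $z\le\delta_pa_p$. The block then has size at most $w+\Theta_p$, and $\Theta_p$ is independent of $\omega$. Hence, for every $\eta>0$,
\[ g_p^{-1}\P(e\text{ special},\ \|e\|>2\eta)\le\nu_p(\eps,\infty)\,\P(\Theta_p>\eta)+\delta_p\,\Lambda_p(w>\eta)\ \longrightarrow\ 0. \]
Among the first $K/g_p$ blocks, the number of special ones is tight. The sum of their sizes therefore tends to $0$ in probability.

\subsection*{Step 2: deletion}
Delete the special blocks, and let $\widetilde Y_p$ be the triple built from the concatenation of the others. In an i.i.d.\ sequence, the subsequence of non-special terms is independent of the positions and values of the special terms. So $\widetilde Y_p$ is independent of $D_p$.

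Fix $t$. The number of blocks that meet the first $[pt]$ sticks is stochastically at most $\cH([pt])+1$. It is thus at most $K/g_p$ with probability close to one when $K$ is large. By Step~1, the deletion removes from $[0,t]$ a union of intervals of vanishing total length. The sum over these intervals of the oscillations of the first two components of $Y'_p$ also vanishes. Finally, every stick of a deleted block $e$ satisfies $w+|\mu|\le2\|e\|+1/a_p$.

It follows that the path components of $\widetilde Y_p$ and $Y'_p$ differ by a vanishing time change and a vanishing uniform error. For each $\delta>0$, with probability tending to one, their point measures have the same atoms in $\{w+|\mu|\ge\delta\}$ on bounded time intervals, up to vanishing shifts in time. So $(Y'_p,D_p)$ has the same limit as $(\widetilde Y_p,D_p)$, whose two components are independent. \qed

\end{document}
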